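\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\forces}{\Vdash}
\newcommand{\hook}{\mathbin{\upharpoonright}}
\newcommand{\Imp}{\mathit{Imp}}
\newcommand{\HOD}{\mathit{HOD}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\title{Implicit Constructibility and Cohen Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Groszek and Hamkins proved that each of $\Imp \models \neg CH$, $\Imp \neq \HOD$, and $(\Imp)^{\Imp} \neq \Imp$ is relatively consistent with $ZFC$, where $\Imp$ is the implicitly constructible universe. We give short proofs of all three theorems, using no forcing other than products of Cohen forcing over $L$.
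\end{abstract}

\section{Introduction}

Hamkins and Leahy \cite{HL} introduced the following variant of G\"odel's hierarchy.

\begin{definition}
Let $I$ be a transitive set, and let $\varphi$ be a first-order sentence involving $\in$, a unary predicate, and parameters from $I$. A \emph{solution} of $\varphi$ over $I$ is a set $X \subseteq I$ with $(I,\in,X) \models \varphi$. A set is \emph{implicitly definable} over $I$ if it is the only solution of some such $\varphi$.
\end{definition}

\begin{definition}
Starting from $\Imp_0 = \emptyset$ and taking unions at limits, let $\Imp_{\alpha+1}$ consist of the sets implicitly definable over $\Imp_\alpha$. The union of this increasing sequence of transitive sets is $\Imp$.
\end{definition}

We need only one earlier result about $\Imp$.

\begin{proposition}[Hamkins and Leahy \cite{HL}]
The class $\Imp$ is an inner model of $ZF$, and $L \subseteq \Imp \subseteq \HOD$.
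\end{proposition}

Answering questions from \cite{HL}, Groszek and Hamkins \cite{GH} showed that if $ZF$ is consistent, then $ZFC$ is consistent with each of the following statements.
\begin{enumerate}
\item $\Imp \models \neg CH$. (Theorem~\ref{thm-CH}.)
\item $\Imp \neq \HOD$. (Theorem~\ref{thm-HOD}.)
\item $(\Imp)^{\Imp} \neq \Imp$. (Theorem~\ref{thm-ImpImp}.)
\end{enumerate}
For (1), they appeal to the minimal models of $\neg CH$ of Abraham \cite{A} and Groszek \cite{G}. For (2) and (3), they code information into the degrees of constructibility, which they control by fusion arguments for products of iterations of Sacks forcing.

We code instead into the set of cardinals that receive a Cohen subset. In place of the analysis of degrees, we then need only the familiar fact that small forcing cannot add a new subset of a large regular cardinal without adding a new initial segment of it. There are no iterations, fusion sequences, or $\diamondsuit$ constructions. Our posets are larger than those of \cite{GH}, and we do not recover that paper's auxiliary results on degrees.

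Several ideas are borrowed. Coding a generic, then coding the code, and so on for $\omega$ steps, goes back to McAloon \cite{M}; our observation is that, with Cohen subsets, the resulting set of cardinals is implicitly definable. The two small-forcing arguments we use are standard in the study of fresh sets and the approximation property (see Hamkins \cite{H1, H2}). From \cite{GH} we take the two overall strategies: to trap a model between two homogeneous extensions for (2), and to let $\Imp$ read a generic set from a pattern of unique and non-unique solutions for (3). The first strategy has also been used to separate $\HOD$ from its $\Sigma^1_1$ analogue; see \cite[Section 7]{KMV} and \cite[Section 3]{MV}. Everything we use from these sources is proved below.

\section{Preliminary Results and Notation}
\label{sec-prelim}

We force over a model of $V=L$, which we call $L$. Posets and cardinalities are computed in $L$ unless we say otherwise. Sets of ordinals are treated interchangeably with their characteristic functions. We write $L[x,y,\dots]$ for the least inner model having $x,y,\dots$ as elements. These objects will always be coded by sets of ordinals, so this model satisfies $ZFC$.

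Besides the product lemma, we use three textbook facts about forcing over models of $ZFC$ (see \cite{J}).
\begin{enumerate}
\item[(F1)] (Easton's lemma.) If $|\mathbb R| \leq \lambda$ and $\mathbb Q$ is ${\leq}\lambda$-closed, then every $\lambda$-sequence of ordinals in an extension by $\mathbb R \times \mathbb Q$ lies in the extension by $\mathbb R$.
\item[(F2)] If $\mathbb Q \in M \subseteq M'$ and $G$ is $\mathbb Q$-generic over $M'$, then every set of ordinals in $M[G] \cap M'$ lies in $M$.
\item[(F3)] If $G$ is generic over $M$ for an almost homogeneous poset, then truth in $M[G]$ about parameters from $M$ does not depend on $G$, and $\HOD^{M[G]} \subseteq M$.
\end{enumerate}

Let $\Lambda$ be the class of cardinals $\mu^{++}$, where $\mu$ is an uncountable limit cardinal. For a constructible set $K \subseteq \Lambda$, let $\PP_K$ be the full-support product $\prod_{\kappa \in K} 2^{<\kappa}$. It adds a sequence $g = \langle g_\kappa \mid \kappa \in K\rangle$ with $g_\kappa \subseteq \kappa$. We call $g_\kappa(\alpha)$ the bit of $g$ at position $(\kappa,\alpha)$. Because the support is full, a density argument shows:
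\begin{enumerate}
\item[(F4)] If $D \in L$ is a set of positions that is bounded in each coordinate $\kappa$, then the restriction of $g$ to $D$ is in $L$.
\end{enumerate}

The poset $\CC$ adds a subset $c$ of either $\omega$ or $\omega_2$, as specified, by finite conditions. Flipping the bits at a constructible set of positions is an automorphism of $\CC$, of $\PP_K$, or of $\CC \times \PP_K$, so these posets are almost homogeneous.

A set $x \subseteq \kappa$ is a \emph{fresh} subset of $\kappa$ if $x \notin L$ but $x \cap \beta \in L$ for every $\beta < \kappa$. For example, $g_\kappa$ is fresh. The following lemma is proved in Section~\ref{sec-technical}.

\begin{lemma}
\label{lemma-technical}
Let $(c,g)$ be $\CC \times \PP_K$-generic over $L$.
\begin{enumerate}
\item For $\kappa \in K$, every fresh subset of $\kappa$ in $L[c,g]$ belongs to $L[g_\kappa]$, and none belongs to $L[c, g \hook (K \setminus \{\kappa\})]$.
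\item Let $B, E \in L[c,g]$ be subsets of $K$. Suppose $E$ has a name whose value is $E$ under every generic $(c,g') \in L[c,g]$ with $g' \hook B = g \hook B$. Then $\HOD^{L[c,\,g \hook E]} \subseteq L[c, g \hook B]$.
\end{enumerate}
\end{lemma}

We next describe the sets that will be implicitly definable.

\begin{definition}
A \emph{block} is a nonempty constructible $K \subseteq \Lambda$ with $|K| = \sup K$. Given a block, let $\nu = \sup K$, and let $f$ be the $L$-least injection from $(K \cup \{0\}) \times \nu \times 2$ into $K$.

A set $X \subseteq K$ \emph{spells} $x \subseteq \nu$ at $\kappa \in K \cup \{0\}$ if, for all $\alpha < \nu$ and $i < 2$,
$$f(\kappa,\alpha,i) \in X \iff x(\alpha) = i.$$
We say $X$ is \emph{self-coding} if it spells some set at $0$, and at each $\kappa \in X$ it spells a fresh subset of $\kappa$.
\end{definition}

If $\nu = \aleph_\nu$, then $\Lambda \cap \nu$ has size $\nu$, and each of its constructible subsets of size $\nu$ is a block. In particular, there are blocks above any given cardinal.

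\begin{definition}
Let $K$ be a block, let $a \subseteq \nu$, and let $g$ be a generic sequence whose domain includes $K$. Then $A(K,a,g)$ is the least $A \subseteq K$ such that, for all $\alpha < \nu$,
$$f(0,\alpha,a(\alpha)) \in A, \qquad \text{and} \qquad \kappa \in A \;\Longrightarrow\; f(\kappa,\alpha,g_\kappa(\alpha)) \in A.$$
\end{definition}

As $f$ is injective, $A = A(K,a,g)$ spells $a$ at $0$ and $g_\kappa$ at each $\kappa \in A$. So $A$ is self-coding, and $a, g \hook A \in L[A]$. Moreover, $A$ is built in $\omega$ steps, and $g_\kappa$ is consulted only after $\kappa$ has entered $A$. Hence:
\begin{enumerate}
\item[$(*)$] $A$ is unaffected by changes to $g$ at coordinates outside $A$, and it can be computed uniformly from $K$, $a$, and $g \hook B$, for any $B \supseteq A$.
\end{enumerate}

\begin{proposition}
\label{prop-unique}
Suppose $A = A(K,a,g)$ belongs to an inner model $N \models ZFC$ in which no $\kappa \in K \setminus A$ has a fresh subset. Then $A \in (\Imp_{\gamma+1})^N$ whenever $L_{\nu^+} \in (\Imp_\gamma)^N$. In particular, $A \in \Imp^N$.
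\end{proposition}

\begin{proof}
Every constructible subset of $\nu$ is in $L_{\nu^+}$. So ``$X$ is a self-coding subset of $K$'' is expressed by a first-order sentence about the predicate $X$, with parameters $K, f, \nu \in L_{\nu^+}$ and quantifiers restricted to $L_{\nu^+}$. It remains to see that $A$ is the only solution in $N$.

Let $X \in N$ be self-coding. Each $\kappa \in X$ has a fresh subset in $N$, so $X \subseteq A$. For $\kappa \in X \cup \{0\}$ and $\alpha < \nu$, each of $X$ and $A$ contains exactly one of $f(\kappa,\alpha,0)$ and $f(\kappa,\alpha,1)$, so they contain the same one. Thus $X$ satisfies the closure conditions defining $A$, and $A \subseteq X$.
\end{proof}

This already gives the first theorem.

\begin{theorem}
\label{thm-CH}
The consistency of $ZF$ implies that of $ZFC + (\Imp \models \neg CH)$.
\end{theorem}

\begin{proof}
Let $K$ be a block, and let $(c,g)$ be $\CC \times \PP_K$-generic, with $c \subseteq \omega_2$. Put $A = A(K,c,g)$ and $N = L[A]$. If $\kappa \in K \setminus A$, then $N \subseteq L[c, g \hook (K \setminus \{\kappa\})]$ by $(*)$, so $\kappa$ has no fresh subset in $N$ by Lemma~\ref{lemma-technical}(1). By Proposition~\ref{prop-unique}, $A \in \Imp^N$, and so $\Imp^N = N$.

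Since $\PP_K$ is ${\leq}\omega_2$-closed and $\CC$ is c.c.c.\ in $L[g]$, both $\omega_1$ and $\omega_2$ are preserved in $L[c,g]$, and hence in $N$. From $c \in N$ we obtain $\omega_2$ distinct reals, so $N \models \neg CH$.
\end{proof}

\section{Separating $\Imp$ from $\HOD$}

Here we build a model $N$ in which $\Imp = L$ and a Cohen real is ordinal definable.

In $L$, choose distinct $\kappa_{n,m} \in \Lambda$ for $n,m < \omega$. Let $K_n = \{\kappa_{n,m} \mid m < \omega\}$ and $K = \bigcup_n K_n$. Let $(c,g)$ be $\CC \times \PP_K$-generic, with $c \subseteq \omega$. Split $g$ into its even and odd parts, by setting $g^i_\kappa(\alpha) = g_\kappa(2\cdot\alpha + i)$ for $i<2$. Then $(c,g^0,g^1)$ is $\CC \times \PP_K \times \PP_K$-generic over $L$.

\begin{definition}
Let $E = \{\kappa_{n,m} \mid n \in c \text{ and } m \in c\}$, and let $N = L[c, g^0, g^1 \hook E]$.
\end{definition}

\begin{claim}
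$\Imp^N = L$.
\end{claim}

\begin{proof}
We argue as in \cite[Section 3]{GH}. We have $L[c,g^0] \subseteq N \subseteq L[c,g]$, and the two outer models are both $\CC \times \PP_K$-generic extensions of $L$. By (F3), they satisfy $\Imp = L$. We show by induction that all three models have the same $\Imp_\alpha$. Limit stages are immediate.

Suppose they share the level $I$, so that $I \in L$. Consider a sentence $\varphi$ with parameters in $I$. The statements ``$\varphi$ has a solution over $I$'' and ``$\varphi$ has at least two solutions over $I$'' are upward absolute, and the outer models agree on them by (F3). So all three models agree on them. If the solution is unique, then the solution in the smallest model is the solution in all three. Hence they share the next level.
\end{proof}

\begin{claim}
$c \in \HOD^N$.
\end{claim}

\begin{proof}
Say that $h \in N$ \emph{captures} $K_n$ if $h$ is $\PP_{K_n}$-generic over $L$ and, for each $\kappa \in K_n$, every fresh subset of $\kappa$ in $N$ belongs to $L[h_\kappa]$. As $\langle K_n \mid n < \omega\rangle \in L$, it suffices to show that
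$$n \notin c \iff \text{some } h \in N \text{ captures } K_n.$$
Note that if $\kappa \in K \setminus E$, then $g^1_\kappa$ is generic over $N$, since $N \subseteq L[c,g^0,g^1 \hook (K \setminus \{\kappa\})]$.

Suppose $n \notin c$ and $\kappa \in K_n$. By Lemma~\ref{lemma-technical}(1), any fresh subset of $\kappa$ in $N$ lies in $L[g^0_\kappa][g^1_\kappa]$. As $\kappa \notin E$, it lies in $L[g^0_\kappa]$ by (F2). So $g^0 \hook K_n$ captures $K_n$.

Now suppose, toward a contradiction, that $n \in c$ and $h$ captures $K_n$. We first show that $h \in L[g]$. Working in $L[g]$, take a $\CC$-name $\dot h$ for $h$. For each $b \in \CC$ that does not decide every bit of $\dot h$, choose a position at which $b$ does not decide the bit. The set $D$ of chosen positions is countable in $L[g]$. As $\PP_K$ is countably closed, $D$ is in $L$ and is countable there. By (F4), the restriction of $h$ to $D$ is in $L$, so some $b \subseteq c$ decides all bits of $\dot h$ on $D$. By the choice of $D$, this $b$ decides every bit of $\dot h$. Hence $h \in L[g]$.

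Let $\kappa = \kappa_{n,m}$. If $m \in c$, then $g^1_\kappa$ is a fresh subset of $\kappa$ in $N$, so $g^1_\kappa \in L[h_\kappa]$. If $m \notin c$, then $g^1_\kappa \notin N$, so $g^1_\kappa \notin L[h_\kappa]$. Thus $c$ can be computed from $g$ and $h$. This puts $c$ in $L[g]$, contradicting its genericity.
\end{proof}

Since $c \notin L$, the two claims yield the second theorem.

\begin{theorem}
\label{thm-HOD}
The consistency of $ZF$ implies that of $ZFC + (\Imp \neq \HOD)$.
\end{theorem}

\section{Separating $(\Imp)^{\Imp}$ from $\Imp$}

Here we build a model $N$ whose $\Imp$ is a Cohen extension of a smaller model. We take self-coding sets $A_i$, and arrange that $A_i$ enters $\Imp$ by a certain stage exactly when $i \notin c$. Then we put the whole sequence of the $A_i$ into $\Imp$ at a later stage. The sequence does not depend on $c$, but $\Imp$ learns $c$ from the timing.

Fix $\nu = \aleph_\nu$, and in $L$ partition $J = \Lambda \cap \nu$ into blocks $\langle K_i \mid i < \omega_2\rangle$, each of size $\nu$. Let $(c,g)$ be $\CC \times \PP_J$-generic, with $c \subseteq \omega_2$.

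\begin{definition}
Let $A_i = A(K_i,\emptyset,g)$ for $i < \omega_2$, and let
$$E_0 = \bigcup_{i \notin c} A_i \;\cup\; \bigcup_{i \in c} K_i, \qquad\qquad N_0 = L[c, g \hook E_0].$$
\end{definition}

Every $A_i$ is a subset of $E_0$, so $\langle A_i \mid i < \omega_2\rangle \in N_0$ by $(*)$. Fix $\gamma$ with $L_{\nu^+} \in (\Imp_\gamma)^{N_0}$.

\begin{claim}
\label{claim-timing}
$A_i \in (\Imp_{\gamma+1})^{N_0}$ if and only if $i \notin c$.
\end{claim}

\begin{proof}
Suppose $i \notin c$. If $\kappa \in K_i \setminus A_i$, then $\kappa \notin E_0$, so $N_0 \subseteq L[c, g \hook (J \setminus \{\kappa\})]$ by $(*)$. By Lemma~\ref{lemma-technical}(1), $\kappa$ has no fresh subset in $N_0$. Hence Proposition~\ref{prop-unique} applies to $A_i$.

Suppose $i \in c$. By $(*)$, changes to $g$ on $K_i$ do not affect $E_0$. So Lemma~\ref{lemma-technical}(2) gives $\Imp^{N_0} \subseteq \HOD^{N_0} \subseteq L[c, g \hook (J \setminus K_i)]$. The last model contains no $g_\kappa$ with $\kappa \in K_i$. Since $A_i$ spells such a $g_\kappa$, it does not contain $A_i$.
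\end{proof}

Choose a cardinal $\lambda \geq |\CC \times \PP_J|$ such that $N_0 \models |\Imp_\gamma| \leq \lambda$, and a block $K^*$ above $\lambda$. Let $K = J \cup K^*$, and extend $g$ to $K$ by forcing with $\PP_{K^*}$ over $L[c,g]$. We keep the name $g$ for the extended sequence. Since $K^* \in L$, the product lemma shows that $(c,g)$ is now $\CC \times \PP_K$-generic over $L$.

\begin{definition}
Let $a = \bigcup_{i < \omega_2} A_i$ and $A^* = A(K^*,a,g)$, and let
$$E = E_0 \cup A^*, \qquad\qquad N = L[c, g \hook E].$$
\end{definition}

From $A^*$ we can read off $g \hook A^*$ and $a$, then the sets $A_i = a \cap K_i$, and then $g \hook a$. Thus
$$L[A^*] = L[g \hook (a \cup A^*)] \subseteq L[g].$$
In particular, $c$ is $\CC$-generic over $L[A^*]$.

\begin{claim}
\label{claim-same}
$(\Imp_{\gamma+1})^N = (\Imp_{\gamma+1})^{N_0}$.
\end{claim}

\begin{proof}
Since $a \in N_0$, we have $N_0 \subseteq N \subseteq N_0[g \hook K^*]$. Any subset of $\lambda$ in $N$ lies in $L[c, g \hook J]$ by (F1), and therefore in $N_0$ by (F2). So $N$ and $N_0$ have the same subsets of $(\Imp_\gamma)^{N_0}$. By induction, they have the same $\Imp_\beta$ for all $\beta \leq \gamma+1$.
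\end{proof}

\begin{claim}
$\Imp^N = L[A^*][c]$.
\end{claim}

\begin{proof}
If $\kappa \in K^* \setminus A^*$, then $N \subseteq L[c, g \hook (K \setminus \{\kappa\})]$ by $(*)$, so $\kappa$ has no fresh subset in $N$. By Proposition~\ref{prop-unique}, $A^* \in \Imp^N$, and so $\langle A_i \mid i < \omega_2\rangle \in \Imp^N$. The level $(\Imp_{\gamma+1})^N$ is also an element of $\Imp^N$. By Claims~\ref{claim-timing} and~\ref{claim-same},
$$c = \{ i < \omega_2 \mid A_i \notin (\Imp_{\gamma+1})^N\} \in \Imp^N.$$
Hence $L[A^*][c] \subseteq \Imp^N$.

For the other inclusion, let $B = a \cup A^*$. By $(*)$, changes to $g$ outside $B$ affect none of the $A_i$, hence neither $a$ nor $A^*$, and hence not $E$. By Lemma~\ref{lemma-technical}(2),
\[\Imp^N \subseteq \HOD^N \subseteq L[c, g \hook B] = L[A^*][c]. \qedhere\]
\end{proof}

By (F3), the $\Imp$ of $L[A^*][c]$ is contained in $L[A^*]$. So in $N$, the set $c$ belongs to $\Imp$ but not to $(\Imp)^{\Imp}$, and we have the third theorem.

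\begin{theorem}
\label{thm-ImpImp}
The consistency of $ZF$ implies that of $ZFC + ((\Imp)^{\Imp} \neq \Imp)$.
\end{theorem}

\section{Proof of the Forcing Lemma}
\label{sec-technical}

It remains to prove Lemma~\ref{lemma-technical}.

\begin{proof}[Proof of part (1)]
Write $\kappa = \mu^{++}$. Then $K \cap \kappa \subseteq \mu$, so $\mathbb R = \CC \times \PP_{K \cap \kappa}$ has size at most $2^\mu < \kappa$. Let $x \in L[c,g]$ be a fresh subset of $\kappa$. The poset $\mathbb R \times 2^{<\kappa}$ has size $\kappa$, and the product of the factors above $\kappa$ is ${\leq}\kappa$-closed. So by (F1), $x \in L[g_\kappa][H]$, where $H$ is the generic filter on $\mathbb R$.

Let $\dot x \in L[g_\kappa]$ be an $\mathbb R$-name for $x$. For each $\beta < \kappa$ we have $x \cap \beta \in L$, so some $r \in H$ decides $\dot x \cap \beta$. Now $\kappa$ is regular in $L[g_\kappa]$ by closure, and it remains regular in $L[g_\kappa][H]$ because $|\mathbb R| < \kappa$. So a single $r \in H$ decides $\dot x \cap \beta$ for unboundedly many $\beta$. Then $x = \{\alpha < \kappa \mid r \forces \alpha \in \dot x\} \in L[g_\kappa]$.

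If $x$ were also in $L[c, g \hook (K \setminus \{\kappa\})]$, then (F2) would give $x \in L$, contrary to freshness.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $\dot E$ be the given name, and let $N = L[c, g \hook E]$. Since $\HOD^N \models ZFC$, it suffices to show that each set of ordinals $x \in \HOD^N$ is in $L[c, g \hook B]$. Write $x = \{\alpha \mid N \models \varphi(\alpha)\}$, where $\varphi$ has ordinal parameters. Call a condition $(b,p)$ \emph{faithful} if $b \subseteq c$ and $p(\kappa)$ is an initial segment of $g_\kappa$ for every $\kappa \in B$. The set of faithful conditions is in $L[c, g \hook B]$, so it is enough to show that
$$\alpha \in x \iff \text{some faithful condition forces } L[\dot c, \dot g \hook \dot E] \models \varphi(\alpha).$$

The forward direction holds because every condition in the generic filter is faithful. Conversely, suppose a faithful $(b,p)$ forces this statement. Let $g'$ be the result of overwriting $g$ with $p$. By (F4), $g'$ is obtained from $g$ by flipping a constructible set of bits. So $(c,g')$ is generic, and $L[c, g' \hook E] = N$. By faithfulness, $g' \hook B = g \hook B$, so $\dot E$ has value $E$ under $(c,g')$. As $(c,g')$ extends $(b,p)$, we conclude that $N \models \varphi(\alpha)$.
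\end{proof}

\end{document}
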